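\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Condition}[Theorem]{Condition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Mi}{M^{\mathrm{int}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof of the Bernstein--von Mises theorem\\ for X-ray transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monard, Nickl and Paternain proved a Bernstein--von Mises theorem for smooth linear functionals of a function observed through a noisy geodesic X-ray transform $I$ on a simple manifold $M$. It rests on their theorem that the information operator $I^*I$ maps $d_M^{-1/2}C^\infty(M)$ bijectively onto $C^\infty(M)$, where $d_M$ is the distance to the boundary. We give short proofs of both results. The inversion theorem is reduced to Abel's integral equation in the normal variable, without transmission spaces or the Boutet de Monvel calculus. The statistical theorem then follows from scalar Gaussian conjugacy and dominated convergence. The proofs allow any smooth positive weight. They cover every attenuation for which the original inversion statement is true: we show that it fails unless the attenuation vanishes to infinite order on the boundary.
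\end{abstract}

\section{Introduction}

In X-ray and emission tomography an unknown function $f$ is seen only through its integrals along rays. When the medium is a compact Riemannian manifold $M$ with boundary and has attenuation $a$, these integrals form the attenuated geodesic X-ray transform
\begin{equation}\label{Ia}
I_af(x,v)=\int_0^{\tau(x,v)}f(\gamma_{x,v}(t))\,e^{\int_0^t a(\gamma_{x,v}(s))\,ds}\,dt .
\end{equation}
Suppose that $I_af$ is observed in small Gaussian white noise and that $f$ is given a Gaussian prior. Monard, Nickl and Paternain \cite[Theorems 2.5 and 2.7]{MNP} showed that, for smooth $\psi$, the posterior law of $\ip{f,\psi}$ is asymptotically normal with the smallest possible variance. The main difficulty is to solve $I_a^*I_a\tilde\psi=\psi$ and to find the exact behaviour of $\tilde\psi$ at $\partial M$. This is their inversion theorem \cite[Theorem 2.2]{MNP}.

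They derive the inversion theorem from Grubb's Fredholm theory of $\mu$-transmission operators \cite{Gr}, which in turn uses order-reducing operators, H\"ormander spaces and the Boutet de Monvel calculus. The forward mapping property has since been obtained geometrically \cite{MM}, but we know of no other proof of surjectivity on a general simple manifold; see \cite{Mo} for a survey. The statistical part of \cite{MNP} uses small ball estimates, a localisation of the posterior and convergence of Laplace transforms, with a further argument for the posterior mean. It was extended to other linear problems in \cite{GK}.

Our proof of the inversion theorem has three steps. G\aa rding's inequality gives a solution in $H^{-1/2}$. Moving the equation by diffeomorphisms of $M$ shows that this solution is smooth in the directions tangent to $\partial M$. Tangential derivatives then cost nothing, so the symbol of the information operator can be replaced by its Taylor series in the tangential frequencies. A short induction removes every term except the first, which is the multiplier $(1-\partial_r^2)^{-1/2}$ in the normal variable $r$. That multiplier is a product of two Abel integrals, and they produce the exponent $-1/2$. Only the textbook pseudodifferential calculus on manifolds without boundary is used. For the statistical theorem we diagonalise the prior covariance of $I_af$, which makes the posterior a product of normal laws.

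Several ingredients are borrowed. The use of ellipticity on a larger manifold follows \cite{SU,MNP}, stability in $H^{-1/2}$ appears in \cite{HU}, and the parity of the symbol was observed in \cite{MNP}. Tangential regularity goes back to Nirenberg and, for such operators, to H\"ormander (see \cite[Section 3]{Gr}); we prove it by the parameter trick of \cite{An}. Expanding a symbol about the conormal direction and splitting it into one-sided factors are ideas of the Wiener--Hopf method; see \cite{Es}, \cite[Section 18.2]{Ho3} and \cite{CDD}. These works and \cite{Gr} are the closest to our Proposition~\ref{local}, and we claim only its short proof, in which nothing is factorised except $(1+\xi^2)^{-1/2}$. The statistical computation is modelled on \cite{KVZ}, where the prior is diagonal in the singular basis of the forward operator.

One correction to the statement is needed. The results of \cite{MNP} are stated for all $a\in C^\infty(M)$, but the proof there measures attenuation from the boundary of a larger manifold. We prove the results for that transform with arbitrary $a$, and for \eqref{Ia} itself when $a$ vanishes to infinite order on $\partial M$. For every other $a$ the bijectivity statement for \eqref{Ia} is false (Proposition~\ref{flat}), and the Bernstein--von Mises theorem can fail too (Proposition~\ref{disk}). The Sobolev-scale isomorphism \cite[Theorem 4.4]{MNP}, an intermediate step there, is neither used nor reproved.

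Section~\ref{results} states the results. Section~\ref{pstat} proves the statistical theorems and Section~\ref{pxray} the inversion theorem. Section~\ref{psharp} proves the two negative results, on which nothing else depends.

\section{Main results}\label{results}

\subsection{Weighted X-ray transforms and their information operator}\label{xray}

Throughout, $(M,g)$ is a \emph{simple} manifold of dimension $d\ge2$: it is compact and non-trapping, has strictly convex boundary and has no conjugate points. We fix $d_M\in C^\infty(M)$, positive in $\Mi$ and equal to $\operatorname{dist}(\cdot,\partial M)$ near $\partial M$. For $\theta=(x,v)$ in the unit sphere bundle $SM$, let $\gamma_\theta$ be the geodesic with initial data $\theta$ and $\tau(\theta)$ its exit time. Let $\varphi_t$ be the geodesic flow. The influx boundary $\partial_+SM$ carries the measure $d\mu=|\ip{\nu,v}_g|\,dx\,dv$, where $\nu$ is the unit normal. We write $\ip{\cdot,\cdot}_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm of $L^2_\mu=L^2_\mu(\partial_+SM)$, and $\ip{f,\psi}$ for the Riemannian integral of $f\psi$.

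Given a positive continuous weight $\kappa$ on $SM$, put
\[
If(\theta)=\int_0^{\tau(\theta)}\kappa(\varphi_t\theta)f(\gamma_\theta(t))\,dt,\qquad
I^*F(x)=\int_{S_xM}\kappa(x,v)F^\sharp(x,v)\,dv ,
\]
where $\theta\in\partial_+SM$ and $F^\sharp$ is the extension of $F$ that is constant along the flow. Santal\'o's formula shows that $I:L^2(M)\to L^2_\mu$ is bounded and that
\begin{equation}\label{adj}
\ip{If,F}_\mu=\ip{f,I^*F}
\end{equation}
for measurable $f,F\ge0$. Hence \eqref{adj} also holds whenever $I|f|$ and $F$ lie in $L^2_\mu$. The observation is
\begin{equation}\label{model}
Y=If+\eps\W ,
\end{equation}
where $\W$ is white noise on $L^2_\mu$ and $\eps>0$. Its law is denoted by $P_f$.

\begin{Theorem}\label{inv}
Let $\kappa\in C^\infty(SM)$ be positive, and let $I$ be injective on $C^\infty(M)$.

a) The map $I^*I:d_M^{-1/2}C^\infty(M)\to C^\infty(M)$ is a bijection.

b) There is a constant $c$, depending only on $(M,g)$ and $d_M$, such that
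\[
\|I(d_M^{-1/2}h)\|_\mu\le c\,\|\kappa\|_\infty\|h\|_\infty\qquad\text{for all }h\in C(M).
\]

c) For $\psi\in C^\infty(M)$, the number $\|I(I^*I)^{-1}\psi\|_\mu^2$ is finite. It is the Cram\'er--Rao bound, in units of $\eps^2$, for estimating $\ip{f,\psi}$ from \eqref{model}.
\end{Theorem}

\begin{Remark}[Attenuations]\label{att}
The transform \eqref{Ia} has the weight
\[
\kappa_a(x,v)=\exp\int_{-\tau(x,-v)}^0a(\gamma_{x,v}(s))\,ds .
\]
In \cite{MNP}, $a$ is extended smoothly to a larger simple manifold $M_1$, and the information operator of $M_1$ is truncated to $M$. This replaces $\tau$ by the exit time of $M_1$, which is smooth on $SM$. Theorem~\ref{inv} therefore applies to the resulting transform for every $a\in C^\infty(M)$ such that $I_a$ is injective. That transform is $I_a$ times a known positive function on $\partial_+SM$. If $a$ vanishes to infinite order on $\partial M$, for example if $a=0$ or $a\in C_c^\infty(\Mi)$, we may extend $a$ by zero. The factor is then $1$, and Theorem~\ref{inv} holds for $I_a$ itself.
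\end{Remark}

For all remaining attenuations, part a) is false for $I_a$.

\begin{Proposition}\label{flat}
Let $a\in C^\infty(M)$. If $I_a^*I_a(d_M^{-1/2})\in C^\infty(M)$, then $a$ vanishes to infinite order on $\partial M$.
\end{Proposition}

Our proof of b) applies to all continuous weights. So does that of c), for those $\psi$ which have a preimage in $d_M^{-1/2}C^\infty(M)$.

\subsection{Limit theorems for the posterior and its mean}\label{stat}

\begin{Condition}\label{prior}
The prior $\Pi$ is the law of $f=d_M^{-1/2}h$, where $h$ is a centred Gaussian random element of $C(M)$ whose reproducing kernel Hilbert space $V$ contains $C^\infty(M)$. The data have law $P_{f_0}$ for some $f_0\in d_M^{-1/2}C(M)$.
\end{Condition}

A bound on the concentration function of the prior is also assumed in \cite{MNP}. We do not use it. It holds automatically for a rate that tends to zero slowly enough, because $V$ is dense in $C(M)$.

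\begin{Theorem}\label{bvm}
Assume Condition~\ref{prior} and the hypotheses of Theorem~\ref{inv}. For $\psi\in C^\infty(M)$ put
\[
w=I(I^*I)^{-1}\psi,\qquad \hat\Psi=\ip{f_0,\psi}+\eps\W(w).
\]
Then, as $\eps\to0$,
\[
\big\|\mathcal L\big(\eps^{-1}(\ip{f,\psi}-\hat\Psi)\,\big|\,Y\big)-\cN(0,\|w\|_\mu^2)\big\|_{TV}\to0
\quad\text{in $P_{f_0}$-probability.}
\]
\end{Theorem}

The noise term in $\hat\Psi$ is printed with the opposite sign in \cite{MNP}. Formula \eqref{diff} shows that the sign above, which agrees with \cite{GK}, is the correct one.

\begin{Theorem}\label{mean}
In the setting of Theorem~\ref{bvm}, let $\bar f=E^\Pi[f\,|\,Y]$. Then $\eps^{-1}(\ip{\bar f,\psi}-\hat\Psi)\to0$ in $L^2(P_{f_0})$. Consequently $\eps^{-1}\ip{\bar f-f_0,\psi}$ converges in law to $\cN(0,\|w\|_\mu^2)$, and Theorem~\ref{bvm} holds with $\ip{\bar f,\psi}$ in place of $\hat\Psi$.
\end{Theorem}

The proof gives both theorems for any continuous weight, and so for $I_a$ with any $a$, provided that $\psi=I^*I\tilde\psi$ with $\tilde\psi\in d_M^{-1/2}C^\infty(M)$. This proviso cannot be dropped.

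\begin{Proposition}\label{disk}
Let $M$ be the Euclidean unit disk and $I=I_a$ with $a$ a nonzero constant. There are $\psi\in C^\infty(M)$ and $f_0\in d_M^{-1/2}C(M)$ such that $\psi\notin I_a^*I_a(d_M^{-1/2}C^\infty(M))$ and
\[
\eps^{-1}\ip{f_0-\bar f,\psi}\to\infty\quad\text{in $P_{f_0}$-probability}
\]
for every prior in Condition~\ref{prior} with $V\subset C^2(M)$.
\end{Proposition}

\section{Proofs for Section \ref{stat}}\label{pstat}

\begin{proof}[Proof of Theorems \ref{bvm} and \ref{mean}]
By Theorem~\ref{inv}b), $If$ is under the prior a centred Gaussian element of $L^2_\mu$. Define $T:V\to L^2_\mu$ by $Th=I(d_M^{-1/2}h)$. The variance of a continuous linear functional of $h$ is the squared norm of its restriction to $V$ \cite[Section 2.6]{GN}. Hence $If$ has covariance $TT^*$, which is therefore of trace class. Choose an orthonormal basis $(e_k)$ of $L^2_\mu$ with $TT^*e_k=\lambda_ke_k$, and put
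\[
G_k=\ip{If,e_k}_\mu,\qquad Y_k=G_k+\eps\W(e_k),\qquad w_k=\ip{w,e_k}_\mu,\qquad \beta_k=\frac{\eps^2}{\lambda_k+\eps^2}.
\]
In the Bayesian model the pairs $(G_k,Y_k)$ are independent and $G_k\sim\cN(0,\lambda_k)$. Given $Y$, the $G_k$ are thus independent with laws $\cN((1-\beta_k)Y_k,\eps^2(1-\beta_k))$. This description of the posterior is also valid $P_{f_0}$-almost surely, since all the laws $P_f$ are equivalent by the Cameron--Martin theorem. As $\psi=I^*w$, \eqref{adj} gives $\ip{f,\psi}=\sum_kw_kG_k$. Therefore
\begin{equation}\label{post}
\ip{f,\psi}\,|\,Y\sim\cN(m_\eps,\eps^2s_\eps^2),\qquad
m_\eps=\ip{\bar f,\psi}=\sum_k(1-\beta_k)w_kY_k,\qquad s_\eps^2=\sum_k(1-\beta_k)w_k^2 .
\end{equation}

By Theorem~\ref{inv}a), $w=Th_\psi$ for some $h_\psi\in C^\infty(M)\subset V$. The vectors $T^*e_k$ are orthogonal with norms $\sqrt{\lambda_k}$. So Bessel's inequality gives
\[
w_k=\ip{h_\psi,T^*e_k}_V=\sqrt{\lambda_k}\,c_k\qquad\text{with }(c_k)\in\ell^2 .
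\]
Let $g_k=\ip{If_0,e_k}_\mu$, so that $(g_k)\in\ell^2$. Under $P_{f_0}$ we have $\hat\Psi=\sum_kw_kY_k$, and
\begin{equation}\label{diff}
\frac{\hat\Psi-m_\eps}{\eps}=\sum_k\frac{\eps\sqrt{\lambda_k}}{\lambda_k+\eps^2}\,c_kg_k+\sum_k\beta_kw_k\W(e_k).
\end{equation}
The fraction in the first sum is at most $1/2$ and tends to $0$ for each $k$. Also $0\le\beta_k\le1$, and $\beta_kw_k\to0$ for each $k$ because $w_k=0$ when $\lambda_k=0$. By dominated convergence, the first sum and the variance of the second tend to $0$, and $s_\eps^2\to\|w\|_\mu^2$. Both theorems now follow from \eqref{post}.
\end{proof}

\section{Proofs for Section \ref{xray}}\label{pxray}

\subsection{The setting and the plan of proof}

Embed $M$ in the interior $U$ of a simple manifold $M_1$ \cite[Proposition 3.8.7]{PSU}, and extend $\kappa$ to a smooth positive function on $SM_1$. Functions on $M$ are extended by zero unless we say otherwise. Let $P$ be the information operator of $M_1$:
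\begin{equation}\label{P}
Pf(x)=\int_{S_xM_1}\int\kappa(x,v)\,\kappa(\varphi_t(x,v))\,f(\gamma_{x,v}(t))\,dt\,dv,\qquad x\in U,
\end{equation}
where $t$ runs over the whole geodesic in $M_1$. It is symmetric and nonnegative. Two points of $M$ are joined by a geodesic in $M$ and by no other geodesic in $M_1$, so a geodesic that leaves $M$ does not return. Hence
\begin{equation}\label{trunc}
I^*If=(Pf)|_M\qquad\text{for }f\in L^1(M).
\end{equation}
We first record the structure of $P$. We then solve $Pu=\psi$ in $\Mi$ and prove that $u$ is tangentially smooth (Section~\ref{weak}). Finally we determine its behaviour in the normal direction (Section~\ref{normal}).

\begin{Lemma}\label{symbol}
$P$ is a classical pseudodifferential operator of order $-1$ on $U$. In any chart its symbol $p\sim\sum_{j\ge0}p_j$, with $p_j$ homogeneous of degree $-1-j$, satisfies
\begin{equation}\label{parity}
p_0>0,\qquad p_j(x,-\zeta)=(-1)^jp_j(x,\zeta).
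\end{equation}
\end{Lemma}

\begin{proof}
This is a standard computation; compare \cite[Lemma B.1]{DPSU}. For $x'\ne x$ the equation $x'=\exp_x(tv)$ has exactly two solutions $\pm(t,v)$. So $P$ has the kernel
\[
K(x,x')=|t|^{1-d}J(x,x')\sum_\pm\kappa(x,\pm v)\,\kappa(\varphi_{\pm t}(x,\pm v)),
\]
where $J>0$ is the smooth Jacobian of $\exp_x^{-1}$. It is smooth off the diagonal. In a chart, $\exp_x^{-1}(x+s\omega)=s\,\Xi(x,s,\omega)$ for small $s\in\R$ and $\omega\in S^{d-1}$, with $\Xi$ smooth and nonzero. Taking $v=\Xi/|\Xi|_g$ and $t=s|\Xi|_g$, we find
\[
K(x,x+s\omega)=|s|^{1-d}B(x,s,\omega)
\]
with $B$ positive and smooth across $s=0$. Necessarily $B(x,-s,-\omega)=B(x,s,\omega)$, so the coefficient $B_j(x,\omega)$ of $s^j$ in the Taylor series of $B$ has parity $(-1)^j$ in $\omega$.

By the usual correspondence between kernels and symbols \cite[Chapter 7, Section 2]{Ta}, a kernel of this form defines a classical operator of order $-1$, with
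\[
p_j(x,\zeta)=\int e^{ih\cdot\zeta}\,|h|^{1-d+j}B_j(x,h/|h|)\,dh\qquad(\zeta\ne0)
\]
in the sense of distributions. The Fourier transform preserves parity. Since $B_0$ is even, polar coordinates give $p_0(x,\zeta)=\pi|\zeta|^{-1}\int_{S^{d-1}\cap\zeta^\perp}B_0(x,\omega)\,d\omega>0$.
\end{proof}

\subsection{Weak solutions and tangential regularity}\label{weak}

Let $\cH$ be the Hilbert space of real $H^{-1/2}$ distributions on $U$ that are supported in $M$. The subspace $C_c^\infty(\Mi)$ is dense in it, as one sees by translating inwards in boundary charts and mollifying. The form $\ip{Pu,u'}$ defines a bounded operator $N:\cH\to\cH^*$. A function $\psi\in C^\infty(M)$, extended smoothly to $U$, defines an element of $\cH^*$. By density, $Nu=\psi$ means exactly that $Pu=\psi$ in $\Mi$.

\begin{Lemma}\label{iso}
If $I$ is injective on $C^\infty(M)$, then $N:\cH\to\cH^*$ is an isomorphism.
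\end{Lemma}

\begin{proof}
Since $p_0>0$, G\aa rding's inequality gives
\[
\ip{Pu,u}\ge c\|u\|_{H^{-1/2}}^2-C\|u\|_{H^{-1}}^2\qquad(u\in\cH)
\]
with $c>0$. By the Lax--Milgram and Rellich lemmas, $N$ is an isomorphism plus a compact operator. It therefore suffices to prove that $N$ is injective.

If $Nu=0$, then $\ip{Pu,u}=0$. The form of $P$ is nonnegative on all compactly supported $H^{-1/2}$ distributions in $U$. So the Cauchy--Schwarz inequality gives $\ip{Pu,\phi}=0$ for every $\phi\in C_c^\infty(U)$. Thus $Pu=0$ in the whole of $U$, and $u$ is smooth by ellipticity. Now $\|Iu\|_\mu^2=\ip{Pu,u}=0$, whence $u=0$.
\end{proof}

\begin{Lemma}\label{tang}
In the setting of Lemma~\ref{iso}, let $\psi\in C^\infty(M)$ and $u=N^{-1}\psi$. If $X$ is a smooth compactly supported vector field on $U$ tangent to $\partial M$, then $X^ku\in\cH$ for all $k$.
\end{Lemma}

\begin{proof}
Let $S_t$ be the pull-back by the flow of $X$. The flow preserves $M$, so $S_t$ acts on $\cH$. Let $N_t:\cH\to\cH^*$ be defined by $S_tPS_{-t}$. On test functions,
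\[
\partial_t^k(S_tPS_{-t})=S_t\,(\operatorname{ad}_X^kP)\,S_{-t},
\]
and each iterated commutator $\operatorname{ad}_X^kP$ has order $-1$. Each of these derivatives is thus bounded from $\cH$ to $\cH^*$, uniformly for $|t|\le1$. By Taylor's formula, $t\mapsto N_t$ is smooth in operator norm, and so is $t\mapsto N_t^{-1}$ near $0$. Since $N_tS_tu=S_t\psi$, the curve $S_tu=N_t^{-1}S_t\psi$ is smooth in $\cH$. Its $k$th derivative at $0$ is $X^ku$.
\end{proof}

\subsection{Reduction to Abel's equation}\label{normal}

Write $z=(r,y)\in\R\times\R^{d-1}$, with dual variables $\zeta=(\xi,\eta)$, and let $\ip\xi=(1+|\xi|^2)^{1/2}$. Tangential smoothness is expressed by the spaces
\[
\cT^s=\{u:\partial_y^\alpha u\in H^s(\R^d)\text{ for all }\alpha\}
=\{u:\ip\xi^s\ip\eta^k\hat u\in L^2\text{ for all }k\}.
\]
Define the Abel integrals
\[
A_\pm u(r,y)=\int_0^\infty\lambda(t)\,u(r\mp t,y)\,dt,\qquad\lambda(t)=\frac{e^{-t}}{\sqrt{\pi t}} .
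\]
They are the Fourier multipliers $(1\pm i\xi)^{-1/2}$. Hence they map $\cT^s$ to $\cT^{s+1/2}$, the product $A_-A_+$ is the multiplier $\ip\xi^{-1}$, and
\begin{equation}\label{abel}
(1\pm\partial_r)A_\pm^2=\mathrm{Id}.
\end{equation}
Fix $\delta>0$, and let $\tilde Q=\{r<\delta,\ |y|<\delta\}$ and $Q=\tilde Q\cap\{r\ge0\}$. A distribution is \emph{smooth on $Q$} if its restriction to the interior of $Q$ extends to a function in $C^\infty(Q)$, that is, smoothly up to $r=0$.

\begin{Proposition}\label{local}
Let $p$ be a classical symbol of order $-1$ on $\R^d$, compactly supported in $z$, which satisfies \eqref{parity} for $z$ near $\overline Q$. Let $u\in\cT^{-1/2}$ be supported in $\{r\ge0\}$. The following are equivalent:
\begin{itemize}
\item[(i)] $p(z,D)u$ is smooth on $Q$;
\item[(ii)] $A_-A_+u$ is smooth on $Q$;
\item[(iii)] $A_+u$ is smooth on $Q$;
\item[(iv)] $u=r_+^{-1/2}h$ in $\tilde Q$ for some $h\in C^\infty(Q)$.
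\end{itemize}
\end{Proposition}

\begin{proof}
\emph{(i)$\Leftrightarrow$(ii).} We claim that for every $n$, and $z$ near $\overline Q$,
\begin{equation}\label{expand}
p(z,\xi,\eta)=\ip\xi^{-1}\sum_{k=0}^n\frac{b_k(z,\eta)}{(1-i\xi)^k}+R_n(z,\xi,\eta),\qquad
|\partial_z^\beta R_n|\le C_{n,\beta}\ip\xi^{-n-2}\ip\eta^{2n+2}.
\end{equation}
Here $b_k$ is a polynomial in $\eta$ of degree at most $k$ with smooth coefficients, and $b_0=p_0(z,1,0)>0$.

Suppose first that $|\xi|\ge\ip\eta$. Then $p-\sum_{j\le n}p_j=O(|\xi|^{-n-2})$. By \eqref{parity}, the identity
\[
p_j(z,\xi,\eta)=|\xi|^{-1}\xi^{-j}p_j(z,1,\eta/\xi)
\]
holds for \emph{both} signs of $\xi$. Taylor's formula in $\eta/\xi$ gives
\[
p=\sum_{k\le n}c_k(z,\eta)|\xi|^{-1}\xi^{-k}+O(|\xi|^{-n-2}\ip\eta^{n+1}),
\]
with $c_k$ a polynomial in $\eta$ of degree at most $k$ and $c_0=p_0(z,1,0)$. The function $\ip\xi|\xi|^{-1}\xi^{-k}=\xi^{-k}\sqrt{1+\xi^{-2}}$ is holomorphic at $\xi=\infty$. It is therefore a power series in $(1-i\xi)^{-1}$, beginning with the $k$th power. Truncating these series at order $n$ defines the $b_k$ and gives \eqref{expand} in this region. If $|\xi|\le\ip\eta$, then $p$ and every term of the sum in \eqref{expand} are $O(\ip\eta^n)$, which again gives the bound on $R_n$. The same estimates hold for derivatives in $z$, so the claim is proved.

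Put $u_k=(1-\partial_r)^{-k}A_-A_+u\in\cT^{1/2}$. Near $\overline Q$ we then have
\begin{equation}\label{system}
p(z,D)u-b_0u_0=\sum_{k=1}^nb_k(z,D_y)u_k+R_n(z,D)u,\qquad
\partial_ru_k=u_k-u_{k-1}\quad(k\ge1).
\end{equation}
Let $\cC^m$ be the set of distributions $F$ in the interior of $Q$ such that $\partial_r^j\partial_y^\alpha F$ is square integrable on compact subsets of $Q$, for all $j\le m$ and all $\alpha$. The differential operators $b_k(z,D_y)$ preserve $\cC^m$, and $\bigcap_m\cC^m=C^\infty(Q)$ by Sobolev embedding. Moreover $R_n(z,D)u\in\cC^n$. Indeed, for $j\le n$, the derivative $\partial_r^j\partial_y^\alpha(e^{iz\cdot\zeta}R_n\hat u)$ is bounded by $C\ip\xi^{-2}\ip\eta^L|\hat u|$ for some $L$, and this is integrable by the Cauchy--Schwarz inequality.

Now assume (i) or (ii). All the $u_k$ lie in $\cC^0$. Suppose that they all lie in $\cC^m$. The second equation in \eqref{system} gives $u_k\in\cC^{m+1}$ for $k\ge1$. The first, with $n=m+1$, then gives
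\[
p(z,D)u-b_0u_0\in\cC^{m+1}.
\]
One of these two terms is smooth on $Q$, so both lie in $\cC^{m+1}$, and hence so does $u_0$. By induction, (i) and (ii) both hold.

\smallskip
\emph{(ii)$\Leftrightarrow$(iii).} We show that if $F\in\cT^0$ is smooth on $Q$, then so is $A_-F$. Given $0<\delta'<\delta$, choose a smooth function $\chi(r)$ supported in $r<\delta$ and equal to $1$ for $r\le\delta'$. On $Q\cap\{r<\delta'\}$,
\[
A_-F(r,y)=\int_0^\infty\lambda(t)\,(\chi F)(r+t,y)\,dt+\int_{\delta'}^\infty\lambda(s-r)(1-\chi(s))F(s,y)\,ds .
\]
The first term is smooth because $\chi F$ is smooth for $r\ge0$, $|y|<\delta$. In the second, derivatives in $r$ fall on $\lambda$ away from its singularity, and $y\mapsto F(\cdot,y)$ is smooth with values in $L^2(\R)$. So this term is smooth too.

Taking $F=A_+u$ shows that (iii) implies (ii). Taking $F=A_-A_+u$ gives the converse, since then $A_+u=(1-\partial_r)A_-F$ by \eqref{abel}.

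\smallskip
\emph{(iii)$\Leftrightarrow$(iv).} The operator $A_+$ preserves support in $\{r\ge0\}$, and the restriction of $A_+F$ to $\tilde Q$ depends only on that of $F$. For $\beta>-1$ and $h\in C^\infty(Q)$, a change of variable gives, in $\tilde Q$,
\[
A_+(r_+^\beta h)=r_+^{\beta+1/2}\int_0^1\frac{t^\beta e^{-r(1-t)}}{\sqrt{\pi(1-t)}}\,h(tr,y)\,dt\ \in\ r_+^{\beta+1/2}C^\infty(Q).
\]
With $\beta=-1/2$ this shows that (iv) implies (iii). Conversely, $A_+u$ is an $L^2$ function that vanishes for $r<0$, so under (iii) the formula applies to it with $\beta=0$. Thus $A_+^2u\in r_+^{1/2}C^\infty(Q)$ in $\tilde Q$, and $u=(1+\partial_r)A_+^2u$ satisfies (iv).
\end{proof}

\subsection{Proof of Theorem \ref{inv}}

\emph{Part a).} Around a point of $\partial M$ take coordinates $(r,y)$, with $r$ the signed distance to $\partial M$, positive in $\Mi$. For small $\delta$, choose cutoffs $\chi,\chi_1$ supported in the chart, with $\chi=1$ near $\overline Q$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Write $\chi_1P\chi_1=p(z,D)$. By Lemma~\ref{symbol}, Proposition~\ref{local} applies to $p$. For any distribution $u$ supported in $M$, pseudolocality shows that $Pu-p(z,D)(\chi u)$ is smooth near $\overline Q$.

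Let $u\in d_M^{-1/2}C^\infty(M)$. Then $\chi u$ is $\lambda(r)1_{r>0}$ times a test function. Its Fourier transform is therefore $O(\ip\xi^{-1/2}\ip\eta^{-k})$ for every $k$. So $\chi u\in\cT^{-1/2}$ in every such chart, and $u\in\cH$. By (iv)$\Rightarrow$(i), $Pu$ is smooth up to $\partial M$ from the inside. It is smooth in $\Mi$ by pseudolocality. Hence $I^*Iu\in C^\infty(M)$ by \eqref{trunc}. This step has not used the injectivity of $I$.

Conversely, let $\psi\in C^\infty(M)$. By Lemma~\ref{iso} there is exactly one $u\in\cH$ with $Pu=\psi$ in $\Mi$. It is smooth in $\Mi$ by ellipticity. Lemma~\ref{tang} with $X=\chi_1\partial_{y_j}$ gives $\partial_{y_j}^k(\chi u)\in H^{-1/2}$ for all $j$ and $k$, so $\chi u\in\cT^{-1/2}$. By (i)$\Rightarrow$(iv), $u\in d_M^{-1/2}C^\infty(M)$. This proves a).

\smallskip
\emph{Part b).} Let $I_0$ be the transform with weight $1$. We have just seen that $I_0^*I_0d_M^{-1/2}$ is bounded, and $d_M^{-1/2}$ is integrable. By \eqref{adj},
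\[
c^2:=\|I_0d_M^{-1/2}\|_\mu^2=\ip{d_M^{-1/2},I_0^*I_0d_M^{-1/2}}<\infty .
\]
Now use $|I(d_M^{-1/2}h)|\le\|\kappa\|_\infty\|h\|_\infty\,I_0d_M^{-1/2}$.

\smallskip
\emph{Part c).} Let $\tilde\psi=(I^*I)^{-1}\psi$. By b), $w=I\tilde\psi$ lies in $L^2_\mu$. For $h\in L^2(M)$, the submodel $t\mapsto f+th$ has Fisher information $\eps^{-2}\|Ih\|_\mu^2$. By its definition \cite[Chapter 25]{vdV} and by \eqref{adj}, the Cram\'er--Rao bound is $\eps^2$ times
\[
\sup_{Ih\ne0}\frac{\ip{h,\psi}^2}{\|Ih\|_\mu^2}=\sup_{Ih\ne0}\frac{\ip{Ih,w}_\mu^2}{\|Ih\|_\mu^2}\le\|w\|_\mu^2 .
\]
Equality holds because $I(\tilde\psi1_{d_M>1/n})\to w$ in $L^2_\mu$, by dominated convergence. \qed

\section{Attenuation at the boundary}\label{psharp}

\subsection{Proof of Proposition \ref{flat}}

The obstruction is that backprojection turns odd powers of the length of a geodesic into logarithms, a mechanism studied in \cite{MM}. We give a direct argument.

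For $\theta\in SM$, let $[m-\ell,m+\ell]$ be the interval of times at which $\gamma_\theta$ lies in $M$, and put $q=\ell^2$. Extend $d_M$ past $\partial M$ as the signed distance. If $\ell>0$, then $d_M\circ\gamma_\theta$ has simple zeros at $m\pm\ell$. If $\ell=0$, that is, if $\theta$ is tangent to $\partial M$, it has a zero of order exactly two, by strict convexity. Apply the implicit function theorem in the first case and the Malgrange preparation theorem \cite[Theorem 7.5.5]{Ho1} in the second. They show that $m$ and $q$ are smooth on $SM$ and that
\begin{equation}\label{prep}
d_M(\gamma_\theta(m+t))=(q-t^2)\,\sigma(\theta,t),
\end{equation}
with $\sigma$ smooth and positive near $\{|t|\le\ell\}$.

Put $A(t)=\int_0^ta(\gamma_\theta(m+s))\,ds$. The weight $\kappa_a$ at time $m+t$ is $e^{A(t)-A(-\ell)}$. Hence $I_a^*I_a(d_M^{-1/2})(x)=\int_{S_xM}e^\alpha E\,dv$, where
\[
\alpha=A(\ell)-A(-\ell),\qquad
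E=e^{A(-m)-A(\ell)-A(-\ell)}\int_{-1}^1\frac{e^{A(\ell s)}\,ds}{\sqrt{(1-s^2)\,\sigma(\theta,\ell s)}}>0 .
\]
Suppose that $a$ does not vanish to infinite order on $\partial M$. Then $a=d_M^kb$ with $k\ge0$, $b\in C^\infty(M)$ and $b(x_0)\ne0$ for some $x_0\in\partial M$. By \eqref{prep},
\[
\alpha=\ell^{2k+1}\int_{-1}^1(1-s^2)^k\sigma(\theta,\ell s)^k\,b(\gamma_\theta(m+\ell s))\,ds .
\]
With $\ell$ regarded as an independent variable, this integral and $E$ are smooth and even in $\ell$. A smooth even function of $\ell$ is a smooth function of $\ell^2$ \cite{Wh}. Writing $e^\alpha=\cosh\alpha+\sinh\alpha$, we obtain
\[
e^\alpha E=E_0+q^{k+1/2}E_1,\qquad E_0,E_1\in C^\infty(SM),
\]
where $E_1$ has the sign of $b(x_0)$ on the equator $S_{x_0}\partial M$ of $S_{x_0}M$.

Let $x_r$ be the point at distance $r$ along the inward normal geodesic from $x_0$, and identify the spheres $S_{x_r}M$ by parallel transport. As $r\downarrow0$,
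\[
\partial_r^{k+1}\big[I_a^*I_a(d_M^{-1/2})(x_r)\big]=C_k\int q^{-1/2}(\partial_rq)^{k+1}E_1\,dv+O(1),\qquad C_k>0 .
\]
Setting $t=-m$ in \eqref{prep} gives $q=m^2+r/\sigma(\theta,-m)$. At $r=0$ the function $m$ vanishes on the equator, so $\partial_rq>0$ there. For small $r$, the factor $(\partial_rq)^{k+1}E_1$ thus has a fixed sign and is bounded away from zero near the equator. Away from the equator the integrand is bounded. Finally, at $r=0$ we have $q=m^2\le C\ip{\nu,v}_g^2$, so $q^{-1/2}$ is not integrable. By Fatou's lemma the derivative is unbounded as $r\downarrow0$. Hence $I_a^*I_a(d_M^{-1/2})\notin C^\infty(M)$. \qed

\subsection{Proof of Proposition \ref{disk}}

Let $\rho=1-|x|^2$, and let $\ell$ denote half the length of a chord. Then $I_a=e^{a\ell}J$, where $J$ is the transform with the smooth weight $e^{a\,x\cdot v}$. Both are injective on $C^\infty(M)$ \cite{SaU}. For $\phi\in C_c^\infty(\Mi)$ put $\tilde\phi=(J^*J)^{-1}\phi$. Lemma~\ref{iso} gives $\|J\tilde\phi\|_\mu^2=\ip{\tilde\phi,\phi}\le C\|\phi\|_{H^{1/2}}^2$. Therefore
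\begin{equation}\label{stab}
|\ip{f,\phi}|=|\ip{Jf,J\tilde\phi}_\mu|\le C\|I_af\|_\mu\|\phi\|_{H^{1/2}}\qquad\text{for }f\in d_M^{-1/2}C(M).
\end{equation}
In particular $I_a$, and hence $I_a^*I_a$, is injective on $d_M^{-1/2}C(M)$.

For $s>0$ let $k_+(s)=s^{-1/2}\cosh(a\sqrt s)$ and $k_-(s)=s^{-1/2}\cos(a\sqrt s)$. Their Laplace transforms at $z$ are $\sqrt{\pi/z}\,e^{\pm a^2/(4z)}$, so $k_+*k_-=\pi$ on the half-line. On radial functions, $J[F(\rho)]=(k_+*F)(\ell^2)$. Take
\[
G(s)=e^{-2a\sqrt s},\qquad F=\pi^{-1}(k_-+k_-*G'),\qquad f_0=F(\rho).
\]
Then $k_+*F=G$, so $I_af_0=e^{-a\ell}$, and
\[
\psi:=I_a^*I_af_0=\int_{S^1}e^{a\,x\cdot v}\,dv\in C^\infty(M),\qquad
f_0=\pi^{-1}\rho^{-1/2}-a+O(\rho^{1/2}).
\]
Thus $f_0$ lies in $d_M^{-1/2}C(M)$ but not in $d_M^{-1/2}C^\infty(M)$. By injectivity, $\psi$ has no preimage in the latter space.

Formula \eqref{post} used only that $\psi=I^*w$, so it holds with $w=I_af_0$. Under $P_{f_0}$, the variable $\ip{f_0-\bar f,\psi}$ therefore has variance at most $\eps^2\|w\|_\mu^2$ and mean
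\[
B_\eps=\sum_k\beta_kw_k^2=\|w-Th_\eps\|_\mu^2+\eps^2\|h_\eps\|_V^2,\qquad h_\eps=T^*(TT^*+\eps^2)^{-1}w .
\]
It remains to show that $B_\eps/\eps\to\infty$. Suppose instead that $B_\eps=O(\eps)$ along a sequence $\eps\to0$, and put $f_\eps=d_M^{-1/2}h_\eps$. The inclusion $V\subset C^2(M)$ is continuous by the closed graph theorem. So
\[
\|I_a(f_0-f_\eps)\|_\mu=O(\eps^{1/2}),\qquad\|\sqrt\rho\,f_\eps\|_{C^2}=O(\eps^{-1/2}).
\]
Choose $\chi\in C_c^\infty(1,2)$ with $\int\chi=1$ and $\int s^{\pm1/2}\chi(s)\,ds=0$, and put $\phi_\delta=\chi(\rho/\delta)$. Interpolation between $L^2$ and $H^1$ gives $\|\phi_\delta\|_{H^{1/2}}=O(1)$. In polar coordinates, using Taylor's formula in $\rho$ for $\sqrt\rho\,f_\eps$, we find
\[
\ip{f_0,\phi_\delta}=-\pi a\delta+O(\delta^{3/2}),\qquad\ip{f_\eps,\phi_\delta}=O(\eps^{-1/2}\delta^{5/2}).
\]
By \eqref{stab} applied to $f_0-f_\eps$, we get $\delta\le C(\eps^{1/2}+\eps^{-1/2}\delta^{5/2})$ for small $\delta$. For $\delta=\eps^{2/5}$ this reads $\eps^{2/5}\le2C\eps^{1/2}$, which is false for small $\eps$. \qed

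\end{document}
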